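# Sums of negative powers of integrated processes: a short proof without characteristic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pötscher showed that, for an integrated linear process $x_t$, the sum $\sum_{t\le n}|x_t|^{-\alpha}$ is $O_P(n^{\alpha/2})$ for $\alpha>1$, $O_P(n^{1/2}\log n)$ for $\alpha=1$, and $O_P(n^{1-\alpha/2})$ for $-2\le\alpha<1$. His proof rests on a uniform bound for the densities of $x_t/\sqrt t$, imported from earlier work. We give a self-contained proof of about one page that does not use this bound. It needs one integration by parts and one application of Markov's inequality, and it treats all $\alpha>0$ at once. It also shows that the theorem's hypothesis on the characteristic function of the innovations is unnecessary.

## 1. Setting and previous results

Let
$$
x_t=x_0+\sum_{s=1}^t w_s,\qquad w_s=\sum_{j=0}^\infty \phi_j\varepsilon_{s-j}.
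$$

**Assumption A.** The $\varepsilon_i$, $i\in\mathbb Z$, are i.i.d. with mean $0$, variance $1$ and a Lebesgue density $q$. The coefficients satisfy $\sum_j|\phi_j|<\infty$ and $\sum_j\phi_j\ne0$. The real random variable $x_0$ is independent of $(w_s)_{s\ge1}$.

**Theorem.** *Under Assumption A,*
$$
\sum_{t=1}^n|x_t|^{-\alpha}=
\begin{cases}
O_P(n^{\alpha/2}), & \alpha>1,\\
O_P(n^{1/2}\log n), & \alpha=1,\\
O_P(n^{1-\alpha/2}), & \alpha<1.
\end{cases}
$$

Pötscher [6, Theorem 1] proved this for $\alpha\ge-2$ under Assumption A and the additional condition
$$
\int_{\mathbb R}\big|Ee^{is\varepsilon_0}\big|^\nu\,ds<\infty\quad\text{for some }\nu\ge1. \tag{C}
$$
For positive $\alpha$, his proof has two parts.

1. Under (C), the densities of $x_t/\sqrt t$ are uniformly bounded for large $t$. This estimate of local limit type is quoted from [5, Lemma 3.1].
2. The sum is split at $|x_t|=\delta/\sqrt n$. One piece is handled by a union bound. The other is handled by truncated moments, computed separately for $\alpha>1$, $\alpha=1$ and $\alpha<1$.

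He also showed that the rate is exact for $\alpha>1$. Under a stronger summability condition, it is exact for $\alpha<1$, and exact up to the logarithm for $\alpha=1$ [6, Remarks 5 and 6]. Sakarya and de Jong [7] later found the limit distribution for $\alpha>1$ under regularity conditions.

The proof in [6] is the simplest earlier proof of the full theorem that I know. Remark 2 of [6] mentions an alternative proof in supplementary notes, which I have not seen.

### What is new

* **The density bound is not needed.** An $O_P$ statement is unaffected by multiplication by a fixed positive random variable $W$. It is therefore enough to bound $E[Wf(x_t)]$ instead of $Ef(x_t)$. For a suitable explicit $W$, this takes only Fubini's theorem and the Cauchy–Schwarz inequality. The positivity of $W$ comes from the strong law for bounded i.i.d. variables.
* **There are no cases for $\alpha>0$.** The three rates are the orders of the single quantity $n^{\alpha/2}\sum_{j\le n}j^{-\alpha}$, and one inequality gives all of them.
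* **Condition (C) is removed.** The theorem now covers processes for which the density bound is false; see Section 3.

The identity in (3) below is the classical one behind Stein kernels and the zero-bias transform [8, Lecture VI], [2]. Applying it to a bounded increasing function is the device used for concentration inequalities in Stein's method [3], [1]. For the link between positivity of the kernel and existence of a density, see [4]. The idea of taking first moments after cutting off the singularity at scale $n^{-1/2}$ is Pötscher's. The argument for $\alpha\le0$ is standard.

## 2. Proof

### Preliminaries

The law of $(x_t)$ is determined by the laws of $x_0$ and $(w_s)$, so we may take $x_0$ independent of all the $\varepsilon_i$. Multiplying the process by a nonzero constant, we may also assume $\sum_j\phi_j=2$. Fix $J$ such that $\phi_0+\dots+\phi_j\ge1$ for all $j\ge J$.

The series defining $w_s$ converge absolutely a.s., and collecting terms gives
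$$
x_t=x_0+\sum_{i\le t}c_{t,i}\,\varepsilon_i,\qquad c_{t,i}=\sum_{s=\max(1,i)}^t\phi_{s-i}.
$$
By the choice of $J$,
$$
c_{J+m,\,i}\ge1\qquad(1\le i\le m). \tag{1}
$$
If $\phi_l$ is the first nonzero coefficient, then $c_{t,t-l}=\phi_l\ne0$. So every $x_t$ with $t\ge1$ has a density, and in particular $x_t\ne0$ a.s.

### The weighted estimate

**Lemma.** *There is a random variable $W$, with $0<W\le1$ a.s., such that for all $m\ge1$ and all integrable Borel functions $f\ge0$,*
$$
E\big[Wf(x_{J+m})\big]\le\frac1{\sqrt m}\int_{\mathbb R}f. \tag{2}
$$

*Proof.* Write $\varepsilon=\varepsilon_0$, let $G$ be its distribution function, and put
$$
k(u)=E\big[\varepsilon\mathbf 1\{\varepsilon>u\}\big]=-E\big[\varepsilon\mathbf 1\{\varepsilon\le u\}\big],
$$
$$
\tau=\frac{k}{1+q},\qquad W=\inf_{m\ge1}\frac1m\sum_{i=1}^m\tau(\varepsilon_i).
$$
Use the first formula for $k$ when $u\ge0$ and the second when $u<0$. They show that $0\le k\le E|\varepsilon|\le 1$, and that $k(u)>0$ whenever $0<G(u)<1$. Since $G(\varepsilon)$ is uniform on $(0,1)$, we get $0<\tau(\varepsilon)\le1$ a.s. Almost surely, then, the averages defining $W$ are all positive, and by the strong law they converge to $E\tau(\varepsilon)>0$. Hence $0<W\le1$ a.s.

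Let $F(x)=\int_{-\infty}^xf$, so that $0\le F\le\int f$. For $y\in\mathbb R$ and $c\ge1$ we have $F(y+c\varepsilon)=c\int f(y+cu)\mathbf 1\{\varepsilon>u\}\,du$. Fubini's theorem and the inequality $ck\ge\tau q$ give
$$
E\big[\varepsilon F(y+c\varepsilon)\big]=c\int f(y+cu)\,k(u)\,du\ \ge\ E\big[\tau(\varepsilon)f(y+c\varepsilon)\big]. \tag{3}
$$
Let $t=J+m$. For each $i=1,\dots,m$, (1) allows us to apply (3) to $\varepsilon_i$, conditionally on $x_0$ and the other innovations. Summing over $i$ gives
$$
m\,E\big[Wf(x_t)\big]\le\sum_{i=1}^mE\big[\tau(\varepsilon_i)f(x_t)\big]\le E\Big[F(x_t)\sum_{i=1}^m\varepsilon_i\Big]\le\sqrt m\int f.
$$
The last step uses $E|\varepsilon_1+\dots+\varepsilon_m|\le\sqrt m$. ∎

### Proof of the theorem for $\alpha>0$

Put $H_n=\sum_{j=1}^nj^{-\alpha}$. This has order $1$, $\log n$ or $n^{1-\alpha}$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. So the claim is that $\sum_{t\le n}|x_t|^{-\alpha}=O_P(n^{\alpha/2}H_n)$.

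The first $J$ terms are a.s. finite and $n^{\alpha/2}H_n\ge1$, so these terms may be dropped. From now on, sums over $t$ run over $J<t\le n$. With $z_t=\sqrt n\,|x_t|$, we must show that $\sum_tz_t^{-\alpha}=O_P(H_n)$.

For $M>0$ define
$$
g(z)=\min\Big\{1,\frac{z^{-\alpha}}{MH_n}\Big\}\quad\text{for }0<z\le n,
$$
and $g(z)=0$ otherwise. Apply (2) to $f(x)=g(\sqrt n\,|x|)$ and use $\sum_{m\le n}m^{-1/2}\le2\sqrt n$. This gives
$$
E\Big[W\sum_tg(z_t)\Big]\le4\int_0^ng. \tag{4}
$$

Suppose that $\sum_tz_t^{-\alpha}>(M+1)H_n$. The terms with $z_t>n$ contribute at most $n\cdot n^{-\alpha}\le H_n$, so the remaining terms sum to more than $MH_n$. It follows that $\sum_tg(z_t)\ge1$: either some $g(z_t)$ equals $1$, or no term is capped by the minimum.

For every $\delta>0$, Markov's inequality and (4) therefore give
$$
\begin{aligned}
P\Big(\sum_tz_t^{-\alpha}>(M+1)H_n\Big)
&\le P(W<\delta)+\frac4\delta\int_0^ng\\
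&\le P(W<\delta)+\frac4\delta\left(\int_0^1\min\Big\{1,\frac{z^{-\alpha}}M\Big\}\,dz+\frac1M\right).
\end{aligned}
$$
The second line uses $H_n\ge1$ and $H_n\ge\int_1^nz^{-\alpha}dz$.

The final bound does not depend on $n$. Its first term tends to $0$ as $\delta\downarrow0$, because $W>0$ a.s. For fixed $\delta$, its second term tends to $0$ as $M\to\infty$, by dominated convergence. This proves the claim. ∎

### Proof of the theorem for $\alpha\le0$

We have $x_t-x_0=\sum_j\phi_j\sum_{s=1}^t\varepsilon_{s-j}$. Doob's inequality states that $E\max_{t\le n}S_t^2\le4ES_n^2$ for a square-integrable martingale $S$. Applying it to each inner sum gives
$$
E\max_{t\le n}|x_t-x_0|\le2\sqrt n\sum_j|\phi_j|.
$$
Thus $\max_{t\le n}|x_t|=O_P(\sqrt n)$, and
$$
\sum_{t=1}^n|x_t|^{-\alpha}\le n\max_{t\le n}|x_t|^{|\alpha|}=O_P(n^{1-\alpha/2}).\qquad∎
$$

## 3. Two remarks on the hypotheses

Neither remark is needed for the proof.

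**Removing (C) is a strict extension.** Let $x_t=\varepsilon_1+\dots+\varepsilon_t$, where the steps have density
$$
q(u)=\frac1{2|u|\log^2|u|},\qquad 0<|u|<e^{-1}.
$$
The steps are symmetric and bounded, so Assumption A holds after rescaling. For $0<r<e^{-1}$ we have $P(|\varepsilon_1|\le r)=1/\log(1/r)$. Hence, for every $t\ge1$ and $\alpha>0$,
$$
E|x_t|^{-\alpha}\ge(tr)^{-\alpha}\big(\log(1/r)\big)^{-t}\longrightarrow\infty\qquad(r\downarrow0).
$$
In particular $E|x_t|^{-1/2}=\infty$, so no $x_t$ has a bounded density. The density bound used in [6] therefore fails, and so does (C). The theorem still applies. The example also shows that $W$ in the lemma cannot in general be replaced by a positive constant.

**For $\alpha>0$, no moments are needed.** Drop the mean and variance conditions from Assumption A, and assume instead that the series defining $w_s$ converge a.s. Each $\varepsilon_i$ can still be split off from $x_t$ with coefficient $c_{t,i}$, leaving a remainder independent of $\varepsilon_i$.

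In the proof of the lemma, replace the factor $\varepsilon_i$ multiplying $F$ by $\xi_i=2G(\varepsilon_i)-1$. The $\xi_i$ are independent and uniform on $(-1,1)$, so $E|\xi_1+\dots+\xi_m|\le\sqrt m$. The function $k$ becomes
$$
k(u)=E\big[\xi_0\mathbf 1\{\varepsilon_0>u\}\big]=\int_{G(u)}^1(2v-1)\,dv=G(u)\big(1-G(u)\big).
$$
Again $0\le k\le1$ and $k(\varepsilon_0)>0$ a.s. The rest of the proof for $\alpha>0$ is unchanged.
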